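# Drag on tilted pancake-vortex lines in Josephson-coupled superconductor/normal-metal multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady motion of pancake vortices in superconductor/normal-metal multilayers is studied in the time-dependent Lawrence–Doniach model. The drag on a tilted vortex line has been known only to logarithmic accuracy, with the Josephson current omitted or linearized. Here it is found with all terms of order unity. For well-conducting spacers the full nonlinear Josephson coupling is retained at every tilt angle. The two principal viscosities are then the static line energy and its Legendre transform with respect to the tilt, plus elementary functions, and the crossover to nonlinear drag reduces to one angular integral. For weak Josephson coupling the drag is obtained at arbitrary spacer conductivity. It is anisotropic even when the layers are decoupled. As a result, a line driven by a current in its tilt plane is unstable to long-wavelength bending.

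## I. INTRODUCTION

A tilted vortex line in a layered superconductor is a staircase of two-dimensional pancake vortices [1,2]. For a layer period $D$ and an angle $\gamma$ between the line and the $c$ axis, neighbouring pancakes are displaced by $D\tan\gamma$. Once this step exceeds the Josephson length $L_j$, they are joined by Josephson strings. In superconductor/normal-metal (S/N) multilayers the moving staircase drives normal currents through the spacers, and the usual core dissipation [3] is only part of the drag.

Mel'nikov [4] showed that these currents give an isolated pancake a viscosity that grows as $\ln(1/V)$ at small velocity $V$. For a tilted line he found a scalar viscosity in which the logarithm is cut off at $D\tan\gamma$. He estimated that nonlinearity sets in at $V\sim V_c\xi/\min(D\tan\gamma,L_j)$, where $\xi$ is the coherence length and $V_c$ is the Ginzburg–Landau velocity scale. Josephson coupling was discussed only qualitatively.

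In Ref. [5] he included this coupling in linear response, replacing the sine in the Josephson current by its argument. For well-conducting spacers and a line in the $(xz)$ plane the result is

$$
\eta_{xx}\simeq\eta_0(F+G/\kappa),\qquad \eta_{yy}\simeq\eta_0(F+\kappa G),\qquad \kappa=\sqrt{1+(D\tan\gamma/L_j)^2}. \tag{1}
$$

Here $\eta_0$ is the viscosity scale defined in Sec. II, and $F$ and $G$ are logarithms with undetermined additive constants. The uncertainty in $\eta_{yy}$ is therefore of order $\kappa\eta_0$, and no anisotropy is resolved for $D\tan\gamma\ll L_j$.

More accurate results are available for other geometries. They cover vortices parallel to the layers [6], linear response in continuous anisotropic superconductors [7], and a vortex in the Ginzburg–Landau equation with no electric potential [8]. A recent treatment of retardation [9] assumes that the electric field penetrates less than a coherence length.

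In this paper we determine the drag up to terms that vanish in the relevant limit. Section II derives an exact force balance and applies it to a single pancake. Section III treats the tilted line, first for weak Josephson coupling and any spacer conductivity, Eqs. (14) and (15). It then treats arbitrary Josephson coupling and high spacer conductivity, which gives the main result, Eqs. (22) and (23). There the nonlinear structure of the staircase is eliminated exactly by two virial identities. The section ends with the stability of the moving line.

The method is that of matched asymptotic expansions. As in Refs. [4,5], we take the existence of the static and steadily moving solutions for granted and neglect pinning and thermal noise.

## II. VISCOUS DRAG ON A SINGLE PANCAKE VORTEX

We use the model of Ref. [4] with the Josephson term restored. Superconducting films of thickness $d$ and normal conductivity $\sigma_0$ are separated by spacers of thickness $D\gg d$ and conductivity $\sigma_1$. The vector potential is omitted, so the electric-field penetration lengths introduced below must be small compared with the magnetic one.

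Lengths, including $D$, are measured in units of $\xi$. The units of time, velocity and potential are $\tau=\pi\hbar/8(T_c-T)$, $V_c=\xi/\tau$ and $\hbar/2e\tau$. The unit of viscosity is $\eta_0=\sigma_0u\phi_0H_{c2}/2c^2$, where $u\gtrsim1$ is the usual relaxation parameter [3]. We write $a=D\tan\gamma$ and $L=L_j/\xi$. The spacer conductivity enters through $s$, which in dimensional terms is $\sigma_1\xi^2/(u\sigma_0dD)$.

The order parameter $\psi_n=\rho_ne^{i\theta_n}$ obeys

$$
(\partial_t+i\varphi_n)\psi_n=\nabla^2\psi_n+(1-|\psi_n|^2)\psi_n+L^{-2}(\psi_{n+1}+\psi_{n-1}-2\psi_n). \tag{2}
$$

The imaginary part of Eq. (2) equates the total divergence of the supercurrent to $\rho_n^2\mu_n$, where $\mu_n=\varphi_n+\partial_t\theta_n$. Solving Laplace's equation in the spacers and imposing current conservation gives [4]

$$
\hat K\varphi_n=-\rho_n^2\mu_n,\qquad
K(k,q)=\frac{k^2}{u}+2s\,\frac{kD}{\sinh kD}\,(\cosh kD-\cos q), \tag{3}
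$$

where $K$ is the eigenvalue of $\hat K$ on $e^{i\mathbf k\cdot\mathbf r-iqn}$.

*Force balance.* Put $\psi_n=e^{i\mathbf Q\cdot\mathbf r}\Psi_n(\mathbf R)$ with $\mathbf R=\mathbf r-\mathbf Vt$. The transport current is $(1-Q^2)\mathbf Q$. For an isolated pancake we take $L=\infty$, and only $\Psi_0$ has a zero. For a tilted line, $\Psi_n(\mathbf R)=\Psi_0(\mathbf R-\mathbf a n)$ with $\mathbf a=a\hat{\mathbf x}$. From now on $\Psi=\rho e^{i\theta}$ denotes $\Psi_0$, so that $\mu=\varphi-\mathbf V\cdot\nabla\theta$.

Multiply Eq. (2) for $\Psi$ by $\partial_i\Psi^*$, take the real part, and integrate over the plane. The Laplacian and the potential term give divergences. The Josephson term gives $L^{-2}$ times

$$
-\tfrac12\partial_i|\Psi(\mathbf R-\mathbf a)-\Psi(\mathbf R)|^2+Z(\mathbf R+\mathbf a)-Z(\mathbf R),
$$

where $Z(\mathbf R)=\mathrm{Re}\{\partial_i\Psi^*(\mathbf R-\mathbf a)[\Psi(\mathbf R)-\Psi(\mathbf R-\mathbf a)]\}$.

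All these reduce to boundary terms at least quadratic in the gradients. They vanish at infinity, because the gradients decay as $1/R$, or, for an isolated pancake, as $R^{-1/2}$ within a wake of width $R^{1/2}$. The term $2i\mathbf Q\cdot\nabla\Psi$ gives $-(\mathbf Q\times\hat{\mathbf z})_i\,\mathrm{curl}(\rho^2\nabla\theta)$, and this curl integrates to $2\pi(1-Q^2)$. Hence

$$
\mathbf f\equiv2(1-Q^2)\,\mathbf Q\times\hat{\mathbf z}
=\frac1\pi\int\left[\nabla\rho\,(\mathbf V\cdot\nabla\rho)-\rho^2\mu\nabla\theta\right]d^2R. \tag{4}
$$

The vector $\mathbf f$ is the Lorentz force $(\phi_0/c)\,\mathbf j_t\times\hat{\mathbf z}$ in units of $\eta_0V_c$. Equation (4) is the familiar solvability condition [3,4], written without expanding in $V$.

We split the integral at a radius $R_1\ll1/V$ that is large compared with the core. Inside this radius $\Psi$ may be replaced by the static solution, with a relative error of order $VR_1$ up to logarithms. Outside it, $\rho=1$ and the equations are linear.

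*Outer region.* For $\rho=1$, Eq. (3) gives

$$
\mu=-P\,\mathbf V\cdot\mathbf v,\qquad P=\frac{K}{1+K},\qquad \mathbf v=\nabla\theta, \tag{5}
$$

in the Fourier representation. For $L=\infty$, Eq. (2) reduces to $\mu=\nabla\cdot\mathbf v$. Write $\mathbf v=\mathbf v^0+i\mathbf k\chi$, where $\mathbf v^0=-2\pi i\,\mathbf n/k$ is the static field and $\mathbf n=\hat{\mathbf z}\times\mathbf k/k$. Then

$$
\mu=-k^2\chi,\qquad \chi=\frac{P\,\mathbf V\cdot\mathbf v^0}{k^2-iP\,\mathbf k\cdot\mathbf V}.
$$

The longitudinal part of $\mathbf v$ contributes a purely imaginary term to $\mu\mathbf v^*$ and drops out. The outer part of Eq. (4) is thus

$$
\mathbf f_{\rm out}=\frac1\pi\int_{k<k_m}\mathbf n\,(\mathbf n\cdot\mathbf V)\,\frac{Pk^2\,d^2k}{k^4+P^2(\mathbf k\cdot\mathbf V)^2},
\qquad k_m=\frac{2e^{-\gamma_E}}{R_1}, \tag{6}
$$

where $\gamma_E$ is Euler's constant. For a line, $q=k_xa$. For an isolated pancake the integrand is averaged over $q$, which we denote by $\langle\dots\rangle$.

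To obtain $k_m$, note that at small $R$ the outer integrand is a constant multiple of $\mathbf v^0(\mathbf V\cdot\mathbf v^0)$. Subtract the same multiple of $\mathbf v^0(\mathbf V\cdot\mathbf v^\epsilon)$, where $\mathbf v^\epsilon_{\mathbf k}=\mathbf v^0_{\mathbf k}k^2/(k^2+\epsilon^2)$ has real-space magnitude $\epsilon K_1(\epsilon R)$. The difference is integrable at the origin, so Parseval's theorem applies to it. The subtracted term gives $K_0(\epsilon R_1)\simeq\ln(2e^{-\gamma_E}/\epsilon R_1)$ in real space and $\ln(k_m/\epsilon)$ in Fourier space. Equating the two fixes $k_m$.

*Drag law.* Define

$$
l_y=(u^{-1}+sD^2)^{1/2},\qquad b_0=\max(1,D,l_y),\qquad w=\sqrt{1+4s},\qquad \zeta=\frac{w-1}{w+1}.
$$

For $kb_0\ll1$ we may set $k=0$ in $P$. Since $1+K(0,q)=(s/\zeta)|1-\zeta e^{iq}|^2$,

$$
P(q)=\frac{\zeta|1-e^{iq}|^2}{|1-\zeta e^{iq}|^2}=\sum_{m\ne0}\frac{\zeta^{|m|}}{w}(1-\cos mq),\qquad \bar P\equiv\langle P\rangle=1-\frac1w. \tag{7}
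$$

For $R\gg b_0$ in the inner region, $\mu\to-\bar P\,\mathbf V\cdot\nabla\theta$. The inner integral therefore has the form

$$
\mathbf f_{\rm in}=(C+\bar P\ln R_1)\,\mathbf V. \tag{8}
$$

This defines the core constant $C(s,u,D)$ through the linear equation (3) for one static pancake. It does not depend on the velocity or on the tilt.

At $s=0$, $C$ is the standard core viscosity, equal to $0.279+0.159$ for $u=12$ [3,4]. For $s\to\infty$ the potential vanishes and $C\to c_0-\frac12$. Here $c_0=\ln1.464=0.381$ is the constant in the energy $\pi(\ln R+c_0)$ of a Ginzburg–Pitaevskii vortex [10]. The term $-\frac12$ follows from Eq. (18) below.

Let $\beta$ be the angle between $\mathbf k$ and $\mathbf V$. The radial integral in Eq. (6) equals $P\ln(k_m/PV|\cos\beta|)$. The angular integral follows from

$$
\frac1\pi\int_0^{2\pi}\begin{Bmatrix}\sin^2\beta\\ \cos^2\beta\end{Bmatrix}\ln|\cos\beta|\,d\beta=-\ln2\mp\frac12. \tag{9}
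$$

Adding Eq. (8), we find that $R_1$ cancels. For $Vb_0\ll1$,

$$
\frac fV=C+\bar P\ln\frac{4e^{1/2-\gamma_E}}{V}-\langle P\ln P\rangle. \tag{10}
$$

By Eq. (7), $\langle\ln P\rangle=\ln\zeta$. Also, $1-P$ is $1/w$ times the Poisson kernel of radius $\zeta$, so that $\langle(1-P)\ln P\rangle=w^{-1}\ln[\zeta/(1+\zeta)^2]$. Therefore

$$
\langle P\ln P\rangle=\ln\zeta-\frac1w\ln\frac{s}{1+4s}. \tag{11}
$$

The coefficient of $\ln V$ agrees with Ref. [4]. For $s\to\infty$, Eq. (10) becomes $f/V=\ln(3.29/V)$, the known result in the absence of a potential [8]. For $s\ll1$ it shows that the logarithm is cut off at the length $1/sV$, rather than $1/V$.

## III. VISCOUS DRAG ON A TILTED VORTEX LINE

*Weak Josephson coupling.* Let $b_0\ll a\ll L$ and $Vb_0\ll1$, with $s$ arbitrary, and choose $R_1\ll a$. At leading order the Josephson term can be dropped.

Near a given pancake the other pancakes add only a smooth potential of order $V/a$, so Eq. (8) still holds. Their cores have size $b_0$ and lie where $|\nabla\theta|\lesssim1/a$. They change $f/V$ by at most $O(b_0/a)$. It remains to evaluate Eq. (6) with $P=P(k_xa)$.

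The part linear in $V$ follows from Eq. (7). Using $\int_0^{k_m}(1-\cos kx)\,dk/k\simeq\ln(k_m|x|)+\gamma_E$ and Eq. (9), we have

$$
\frac1\pi\int_{k<k_m}n_in_j(1-\cos\mathbf k\cdot\mathbf r)\frac{d^2k}{k^2}
=\left(\ln\frac r{R_1}+\frac12\right)\delta_{ij}-\frac{r_ir_j}{r^2}. \tag{12}
$$

Let $\mathbf r_m=m\mathbf a$ be the position of the pancake in layer $m$. Adding Eq. (8) gives

$$
\eta_{ij}=C\delta_{ij}+\sum_{m\ne0}\frac{\zeta^{|m|}}{w}\left[\left(\ln r_m+\frac12\right)\delta_{ij}-\frac{r_{mi}r_{mj}}{r_m^2}\right]. \tag{13}
$$

The friction between pancakes thus has the form of the two-dimensional Oseen tensor of hydrodynamics. The principal viscosities are

$$
\eta_{xx,\,yy}=C+\left(1-\frac1{\sqrt{1+4s}}\right)\left(\ln a\mp\frac12\right)+\frac2w\sum_{m=2}^\infty\zeta^m\ln m. \tag{14}
$$

Their difference, $\eta_{yy}-\eta_{xx}=1-(1+4s)^{-1/2}$, depends on neither the core nor the tilt.

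The rest of Eq. (6) converges at large $k$. The full drag law is

$$
\mathbf f=\hat\eta\mathbf V-\frac1\pi\int\mathbf n\,(\mathbf n\cdot\mathbf V)\,\frac{P^3(\mathbf k\cdot\mathbf V)^2}{k^4+P^2(\mathbf k\cdot\mathbf V)^2}\,\frac{d^2k}{k^2},\qquad P=P(k_xa). \tag{15}
$$

At high velocity the relevant wave vectors satisfy $ka\gg1$. The integrand can then be averaged over $q$, and Eq. (15) becomes Eq. (10).

The asymptotes (10) and (14) meet at a velocity $V^*$ that does not depend on $C$. For $s\gg1$ the last term of Eq. (14) tends to $\ln\sqrt s-\gamma_E$. For $s\ll1$ we have $\bar P\simeq2s$ and $\langle P\ln P\rangle\simeq2s(\ln s+1)$. Hence

$$
V^*\sim\frac1{\sqrt s\,a}\quad(s\gg1),\qquad V^*\sim\frac1{sa}\quad(s\ll1). \tag{16}
$$

The estimate $V^*\sim1/a$ of Ref. [4] applies only for $s\sim1$.

*Arbitrary Josephson coupling.* Now let $a/L$ have any fixed value, and define

$$
\kappa=\sqrt{1+a^2/L^2},\qquad l_x=\kappa^{-1}\sqrt{l_y^2+sa^2},\qquad b=\max(1,a,D).
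$$

We assume $l_x\gg b$, which implies $s\gg1$, and $Vb\ll1$. The product $Vl_x$ is unrestricted, and the normal cores of neighbouring pancakes may overlap.

The static line is a stationary point of the energy per layer, whose density is

$$
e=\tfrac12|\nabla\Psi|^2+\tfrac14(1-|\Psi|^2)^2+\frac1{2L^2}\left|\Psi(\mathbf R+\mathbf a/2)-\Psi(\mathbf R-\mathbf a/2)\right|^2.
$$

For $R\gg b$ the Josephson term may be expanded in gradients. The phase then satisfies $\kappa^2\partial_x^2\theta+\partial_y^2\theta=0$, so that $\theta\to\arg(x/\kappa+iy)$.

Let $\Omega$ be the ellipse $x^2/\kappa^2+y^2<R_1^2$. On its boundary $e=1/2R_1^2$. We define the static line energy $E(a)$ by

$$
W\equiv\frac1\pi\int_\Omega e\,d^2R=E(a)+\kappa\ln R_1+o(1). \tag{17}
$$

The function $E$ contains the normal cores and the nonlinear Josephson strings. It does not depend on any conductivity.

Choose $b\ll R_1\ll\min(l_x,1/V)$. We first show that the potential is negligible inside $\Omega$. By Eq. (3), $\varphi=(\hat K+\rho^2)^{-1}\rho^2\,\mathbf V\cdot\nabla\theta$, and the Fourier transform of the source is at most of order $V/k$. The factor $1/(1+K)$ is small except in strips of width $\sim1/l_x$ around $k_x=2\pi m/a$.

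Up to logarithms, the strip $m=0$ produces a potential $\lesssim V/l_x$, which contributes $O(R_1/l_x)$ to $f/V$. All other wave vectors contribute $O(s^{-1/2})$. Both contributions vanish in our limit, so

$$
f_{{\rm in},i}=T_{ij}V_j,\qquad T_{ij}=\frac1\pi\int_\Omega\mathrm{Re}\,\partial_i\Psi^*\partial_j\Psi\,d^2R.
$$

Reflection symmetry gives $T_{xy}=0$.

The diagonal components can be found without knowing $\Psi$, by a scaling argument of the kind used for virial theorems [11]. Since $\Psi$ is stationary, a variation changes $W$ only by the boundary integral of $\delta\theta$ times the normal current. The far field carries no current across the ellipse. Any variation with bounded $\delta\theta$ therefore leaves $W$ unchanged to first order as $R_1\to\infty$.

Apply this to $\Psi(x,(1+\epsilon)y)$, and take $(1+\epsilon)y$ as the new variable. At first order in $\epsilon$ there are three terms. The Jacobian gives $-W$ and the gradient energy gives $T_{yy}$. The displacement of the boundary gives $e\,|\Omega|/\pi=\kappa/2$. Their sum vanishes, so

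$$
T_{yy}=W-\frac\kappa2=E+\kappa\left(\ln R_1-\frac12\right). \tag{18}
$$

For $\Psi((1+\epsilon)x,y)$, the change of variable also replaces $a$ by $(1+\epsilon)a$ in the Josephson term. This gives

$$
T_{xx}-W+\frac\kappa2+a\left(\frac{\partial W}{\partial a}\right)_{\Psi,\Omega}=0.
$$

By stationarity, the partial derivative differs from the total derivative only through the dependence of $\Omega$ on $a$. It therefore equals $W'-\kappa'/2$, where primes denote $d/da$. Since $\kappa-a\kappa'=1/\kappa$,

$$
T_{xx}=\left(1-a\frac{d}{da}\right)T_{yy}=E-aE'+\frac1\kappa\left(\ln R_1-\frac12\right). \tag{19}
$$

Outside $\Omega$, Eq. (2) reduces to $\mu=\kappa^2\partial_x^2\theta+\partial_y^2\theta$. Rescale $x\to x/\kappa$ and put $\hat S=\mathrm{diag}(1/\kappa,1)$. The phase equation becomes isotropic, $\Omega$ becomes a disc, and the velocity becomes $\hat S\mathbf V$. The outer force is therefore $\kappa\hat S$ times Eq. (6) evaluated at $\hat S\mathbf V$.

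In the new coordinates, the long-wavelength form of Eq. (3) is

$$
K=g^2k^2,\qquad g^2=l_x^2\cos^2\beta+l_y^2\sin^2\beta,
$$

where $\beta$ is now the polar angle of $\mathbf k$. Put $t=g^2k^2$ and $p=\frac12g\,|\hat{\mathbf k}\cdot\hat S\mathbf V|$. The radial integral is

$$
\frac12\int_0^{g^2k_m^2}\frac{(1+t)\,dt}{(1+t)^2+4p^2t}\simeq\ln(gk_m)-h(p),\qquad h(p)=\frac{p\,\operatorname{arsinh}p}{\sqrt{1+p^2}}. \tag{20}
$$

To check this, write the numerator as half the derivative of the denominator minus $2p^2$. Then use $\int_0^\infty dt/(t^2+2t\cosh z+1)=z/\sinh z$ with $\sinh(z/2)=p$.

The angular integral of the first term follows from the Fourier series

$$
\ln g=\ln\frac{l_x+l_y}{2}+\frac{l_x-l_y}{l_x+l_y}\cos2\beta+\dots \tag{21}
$$

Adding Eqs. (18) and (19), we find that $R_1$ again cancels. The linear viscosities are

$$
\boxed{
\begin{aligned}
\eta_{yy}&=E(a)+\kappa\left[\ln(l_x+l_y)-\gamma_E-\frac{l_y}{l_x+l_y}\right],\\[2pt]
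\eta_{xx}&=E(a)-aE'(a)+\frac1\kappa\left[\ln(l_x+l_y)-\gamma_E-\frac{l_x}{l_x+l_y}\right].
\end{aligned}} \tag{22}
$$

The full equation of motion is

$$
\boxed{\;\mathbf f=\hat\eta\mathbf V-\frac\kappa\pi\,\hat S\int_0^{2\pi}\mathbf n\,(\mathbf n\cdot\hat S\mathbf V)\,h(p)\,d\beta,\qquad \mathbf n=(-\sin\beta,\cos\beta).\;} \tag{23}
$$

The corrections to $f/V$ vanish as $b/l_x\to0$ and $Vb\to0$. No approximation has been made to the Josephson current in the core of the line.

We have $h\simeq p^2$ at small $p$ and $h\simeq\ln2p$ at large $p$. For motion along $y$ with $l_y\ll l_x$, this gives

$$
\frac fV\simeq\eta_{yy}-\frac{\kappa\,l_x^2V^2}{32}\quad(Vl_x\ll1),\qquad
\frac fV\simeq E+\kappa\ln\frac{4e^{-\gamma_E}}{V}\quad(Vl_x\gg1). \tag{24}
$$

The crossover lies at $V\sim1/[\sqrt s\min(a,L)]$. This is lower than the estimate of Ref. [4] by a factor $\sqrt s$, and it matches the length that controls the frequency dispersion in Ref. [5].

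*Limiting cases.* In the continuum limit $L\ll1$ one has $E=\kappa c_0$. Equation (22) then describes the problem with a large electric-field penetration length that was treated in Ref. [7].

For $1\ll a\ll L$, the energy follows from first-order perturbation theory. Use elliptic coordinates $(\sigma,\nu)$ with foci at two neighbouring pancakes, and let $\vartheta$ be the interlayer phase difference. Then $(1-\cos\vartheta)\,d^2R=\frac12a^2\sin^2\nu\,d\sigma\,d\nu$, which integrates to $\frac12\pi a^2\ln(4R_1/a)$. The ellipticity of $\Omega$ adds $(\kappa-1)/2$ to $W$. Thus

$$
E=c_0+\frac{a^2}{2L^2}\left(\ln\frac4a+\frac12\right).
$$

For $a\gg D$, Eq. (22) then gives

$$
\eta_{yy,\,xx}=\ln(\sqrt s\,a)+c_0-\gamma_E-\frac12\pm\left\{\frac12+\frac{a^2}{2L^2}\left[\ln(4\sqrt s)-\gamma_E-\frac12\right]\right\}. \tag{25}
$$

At $L=\infty$ this coincides with the large-$s$ limit of Eq. (14), which was obtained by a different matching.

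For $a\gg L\gg\max(1,D)$ we use two published static results, stated here in dimensional form with $\varepsilon_0=(\phi_0/4\pi\lambda_{ab})^2$:

- A Josephson vortex has energy $(\varepsilon_0D/L_j)[\ln(\lambda_{ab}/D)+1.55]$ per unit length [12].
- A kink on it has energy $\varepsilon_0D[\ln(L_j/\xi)-0.31]$ [13].

The unit of $W$ is $\varepsilon_0D$. Removing the London energy outside $\Omega$ lowers the constant $1.55$ by $\ln2-\gamma_E$, so that

$$
E\simeq\frac aL(1.43-\ln L)+\ln L-0.31.
$$

Taking the large-$s$ limit first, we obtain

$$
\eta_{xx}\simeq\ln L-0.31,\qquad \eta_{yy}\simeq\frac aL\left(\frac12\ln s+0.86\right)+\ln L-0.31. \tag{26}
$$

The viscosity for motion in the tilt plane saturates at the kink energy. Equations (25) and (26) reproduce the logarithms in Eq. (1) and supply the missing constants.

For a dilute array of lines, the flux-flow conductivity for a current along $x$ is $\sigma_0uH_{c2}\eta_{yy}/(2B|\cos\gamma|)$. For a current along $y$, replace $\eta_{yy}$ by $\eta_{xx}$.

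*Stability of the moving line.* Let the pancake positions $\mathbf X_n$ have a slowly varying step $\mathbf a=\partial_n\mathbf X$, and take $V\ll V^*$. A uniform in-plane current exerts the same force on every pancake. To first order in gradients along the line,

$$
\partial_t\mathbf X=\left[m_y+(m_x-m_y)\,\hat{\mathbf a}\hat{\mathbf a}\right]\mathbf f,\qquad m_x=1/\eta_{xx},\quad m_y=1/\eta_{yy}.
$$

For a perturbation $\propto e^{iqn}$, line tension and nonlocal friction enter only at order $q^2$, up to logarithms. Linearizing about $\mathbf a=a\hat{\mathbf x}$ and writing $\Delta=(m_x-m_y)/a$, we find

$$
\partial_t\,\delta\mathbf X=\begin{pmatrix}m_x'f_x&\Delta f_y\\ m_y'f_y&\Delta f_x\end{pmatrix}\partial_n\delta\mathbf X. \tag{27}
$$

Long waves grow at a rate proportional to $|q|$ when this matrix has complex eigenvalues, that is, when

$$
(m_x'-\Delta)^2f_x^2+4\Delta\,m_y'f_y^2<0. \tag{28}
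$$

Equations (14) and (26) both give $\Delta>0$ and $m_y'<0$. In these regimes a current along $x$, for which $f_x=0$, destabilizes an infinitely long line however weak the current is. In the regime of Eq. (14) the growth rate is

$$
\Gamma=\left(1-\frac1{\sqrt{1+4s}}\right)\frac{|q|\,f}{a\sqrt{\eta_{xx}\eta_{yy}^3}}. \tag{29}
$$

In a finite stack $q$ is bounded below, and line tension sets a threshold current.

For an isotropic superconductor, Eq. (27) describes Clem's helical instability in a longitudinal current [14]. Instabilities caused by a tilt-dependent mobility are also known for drifting lattices [15]. Equation (29) shows that normal currents alone sustain the effect when the Josephson coupling vanishes. A scalar viscosity gives $\Delta=0$ and misses it.

## IV. CONCLUSIONS

We have obtained the drag on a tilted pancake line in an S/N multilayer beyond logarithmic accuracy, in both the linear and the nonlinear regime. For well-conducting spacers, Eqs. (22) and (23) hold at every tilt angle with the full nonlinear Josephson coupling. They reduce the dynamical problem to the equilibrium line energy. For weak Josephson coupling, Eqs. (14) and (15) hold at every spacer conductivity. The results correct the earlier estimate for the onset of nonlinear flux flow. They also reveal a viscous anisotropy that makes the straight line unstable for currents in its tilt plane.

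Two quantities are defined here but evaluated only in limits: the static energy $E(a)$ and the core constant $C$. The constant $C$ cancels from the anisotropy and from the velocity dependence. The region where $s\lesssim1$ and $D\tan\gamma\gtrsim L_j$ hold together is not covered. The state into which the unstable line evolves also remains to be determined.
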